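\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Derived McKay correspondence in arbitrary rank]{Derived McKay correspondence for real reflection groups of arbitrary rank}
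\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\subset GL(V)$ be a real reflection group of any rank and let $H$ be its rotation subgroup. Assume that no irreducible factor of $G$ belongs to a list of eight groups. We prove the derived McKay correspondence for every projective crepant resolution of $V/H$, and show that such a resolution exists exactly when all irreducible factors of $G$ have rank at most three. In particular, the quotient of $\bA^n$ by the alternating group has no projective crepant resolution for $n\ge 6$.
\end{abstract}

\maketitle

\section{Introduction}

For a finite subgroup $H\subset SL(V)$, the derived McKay correspondence predicts an equivalence $D(Y_H)\cong D^H(V)$ for every crepant resolution $Y_H$ of $V/H$ \cite{Reid}. Here $D$ denotes the bounded derived category of coherent sheaves, and we work over $\bC$. For projective resolutions this is known when $\dim V\le 3$ \cite{KV,BKR,Br}, when $H$ is abelian \cite{Ka1,Ka2}, and when $H$ is symplectic \cite{BK}.

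Now let $G\subset GL(V)$ be a real reflection group with $V^G=0$, and put
\[
H:=G\cap SL(V),\qquad X:=V/G,\qquad X_H:=V/H.
\]
In rank three, Ishii and Nimura \cite{IN} found a $(G/H)$-equivariant crepant resolution $Y_H$ of $X_H$ with smooth quotient $Y_H/(G/H)$, and proved $D^{G/H}(Y_H)\cong D^G(V)$. In higher rank two new difficulties appear. A crepant resolution need not exist. Moreover, a chain of flops joining two crepant resolutions may pass through singular varieties, so that an equivalence for one resolution says nothing immediate about the others. We settle both points outside a finite list of irreducible factors.

\begin{theorem}\label{thm:main}
Let $G$ be a real reflection group having no irreducible factor of type
\begin{equation}\label{eq:list}
A_4,\quad B_3,\quad B_4,\quad B_5,\quad D_4,\quad D_5,\quad F_4,\quad H_4.
\end{equation}
\begin{enumerate}
\item $X_H$ has a projective crepant resolution if and only if every irreducible factor of $G$ has rank at most three.
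\item Every projective crepant resolution $Y_H$ of $X_H$ satisfies
\[
D(Y_H)\cong D^H(V).
\]
\item If this resolution is $(G/H)$-equivariant, which is automatic for reducible $G$, then also $D^{G/H}(Y_H)\cong D^G(V)$.
\end{enumerate}
\end{theorem}

One particular resolution in (1) is obtained by applying the construction of Cynk and Hulek \cite{CH} (see also \cite{PS}) to the resolutions of \cite{IN}, and for that one the equivalence is routine. The point of (2) and (3) is that $Y_H$ is arbitrary.

Theorem \ref{thm:main} is deduced from the next two results. The first is an obstruction.

\begin{theorem}\label{thm:none}
If $G$ has an irreducible factor of type $A_5$ or of rank at least six, then $X_H$ has no projective crepant resolution. The same holds for the quotient $\bA^n/\fA_n$ by the alternating group when $n\ge 6$, and for $E^n/\fA_{n+1}$ when $E$ is an elliptic curve and $n\ge5$.
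\end{theorem}

The singularities $\bA^n/\fA_n$ were considered by Chiang and Roan \cite{CR}. The varieties $E^n/\fA_{n+1}$, where $E^n$ is the kernel of the sum map $E^{n+1}\to E$, were studied by Paranjape and Ramakrishnan \cite{PR} as a source of Calabi--Yau manifolds.

The second result reduces the correspondence to the irreducible factors.

\begin{theorem}\label{thm:product}
Let $G=G_1\times\dots\times G_r$, $r\ge2$, be the decomposition into irreducible reflection groups $G_i\subset GL(V_i)$. Put $H_i:=G_i\cap SL(V_i)$ and $N:=\prod_iH_i$. Assume that each $G_i$ has rank at most two or has only one conjugacy class of reflections. Then every projective crepant resolution $Y_H$ of $X_H$ is $(G/H)$-equivariant, and there are $(G_i/H_i)$-equivariant projective crepant resolutions $Y_i$ of $V_i/H_i$ such that
\[
D(Y_H)\cong D^{H/N}(Y_1\times\dots\times Y_r),\qquad
D^{G/H}(Y_H)\cong D^{G/N}(Y_1\times\dots\times Y_r).
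\]
\end{theorem}

These results fall short of the correspondence for all real reflection groups. For factors of type $A_4$, $D_4$, $D_5$ and $H_4$, Theorem \ref{thm:product} applies but we do not treat the irreducible groups themselves. The other four groups in \eqref{eq:list} have two classes of reflections, and our argument for products does not cover them, although $B_3$ alone is a known case. We say nothing about non-projective resolutions.

The method is as follows. We write $Y_H$ as a GIT quotient of the spectrum of a Cox ring, as in \cite{DW,Ya}. For reducible $G$, this spectrum is cut out by explicit equations in the product of an affine space with the corresponding spectra $Z_i$ of the factors. Theorem \ref{thm:none} follows because two reducible parabolic subgroups of $\fS_6$ impose opposite inequalities on an ample class.

For Theorem \ref{thm:product} we introduce Lagrange multipliers for the equations and vary the GIT quotient of the resulting Landau--Ginzburg model, using the windows of \cite{Se,HL,BFK}. This device comes from the study of exoflops \cite{As,FK,KM}; see \cite{CF} for another approach to windows on singular spaces. Two problems remain. The spaces $Z_i$ are singular, and the multipliers create unwanted components of the critical locus. We show that the smoothness of $Y_H$ forces $Z_i$ to be smooth on a large open set, from which the critical locus cannot escape. The unwanted components then split off as orthogonal summands at both ends of the variation.

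In \S\ref{sec:pre} we collect facts on crepant divisors, Cox rings and factorizations. In \S\ref{sec:small} we treat the groups of rank at most three. The three theorems are proved in \S\ref{sec:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Crepant resolutions and valuations}\label{subsec:val}

Let $\cR=\cR(G)$ be the set of conjugacy classes of reflections. The discriminant divisor on the affine space $X$ has equation $\Delta=\prod_{\alpha\in\cR}\Delta_\alpha$ with $\Delta_\alpha$ irreducible, and $\bC(X_H)=\bC(X)(\sqrt\Delta)$.

Crepant exceptional divisors over $X_H$ correspond to conjugacy classes of age one in $H$, and the center of such a divisor is the image of the fixed subspace \cite{IR}. The age of a real matrix is half the codimension of its fixed subspace. So the elements of age one are the \emph{rotations}, that is, the elements whose fixed subspace has codimension two.

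The pointwise stabilizer in $G$ of such a subspace is dihedral of order $2m$, $m\ge2$. Transversally to its image, $X$ has coordinates $x,y$ with $\Delta=y^2-x^m$, and $X_H$ has a singularity of type $A_{m-1}$. For $1\le j\le m/2$, the monomial valuation with
\begin{equation}\label{eq:monomial}
\nu(x)=1,\qquad \nu(y)=j
\end{equation}
has discrepancy $k_\nu=j$ over $X$, and
\begin{equation}\label{eq:crepant}
\nu(\Delta)=2k_\nu .
\end{equation}
Hence it is unramified in $\bC(X_H)$ and its extensions are crepant. On the transversal slice there are two extensions if $j<m/2$ and one if $j=m/2$, which accounts for all $m-1$ exceptional curves.

Let $\cE=\cE(G)$ be the set of valuations of $\bC(X)$ obtained in this way. It is indexed by the pairs consisting of a conjugacy class of parabolic subgroups of rank two and an integer $j$ as above. A parabolic subgroup $P\subset G$ is a reflection group on the complement $V_P$ of $V^P$, and there is a natural map $\iota\colon\cE(P)\to\cE(G)$.

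We call $a\in\bQ^{\cE}$ \emph{resolving} if there is a $(G/H)$-equivariant crepant resolution $Y_H$ on which $-\sum_\nu a_\nu E_\nu$ is ample. Here $E_\nu$ is the sum of the prime divisors lying over $\nu$. All $a_\nu$ are then positive. Since $X_H$ is $\bQ$-factorial, every projective resolution carries an ample exceptional divisor. By averaging, every equivariant projective crepant resolution arises from a nonempty open cone of resolving vectors.

\begin{lemma}\label{lem:restrict}
\begin{enumerate}
\item If every rotation in $G$ commutes with a reflection, then every projective crepant resolution of $X_H$ is $(G/H)$-equivariant. This applies when $G$ is reducible and when $G=\fS_6$.
\item Let $P\ne1$ be a parabolic subgroup. If $X_H$ has a projective crepant resolution, then so has $V_P/(P\cap H)$. If $a$ is resolving for $G$, then $a\circ\iota$ is resolving for $P$.
\end{enumerate}
\end{lemma}

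\begin{proof}
A projective crepant resolution is the blowup of an ideal defined by lower bounds for the orders of vanishing along the crepant divisors. The bounds are the coefficients of a sufficiently divisible anti-ample exceptional divisor.

(1) The hypothesis implies that $G/H$ fixes each $H$-conjugacy class of rotations, hence each crepant divisor. So the ideal is invariant. If $G$ is reducible, a rotation either lies in one factor or is a product of two reflections from different factors, and the hypothesis holds in both cases. The rotations in $\fS_6$ are the conjugates of $(123)$ and $(12)(34)$, and both commute with $(56)$.

(2) The map $V_P/(P\cap H)\times V^P\to X_H$ is \'etale at $(0,v)$ for general $v\in V^P$. Near this point the ideal pulls back to an ideal of the same kind. The crepant divisors there are products with $V^P$, so this ideal comes from a homogeneous ideal on $V_P/(P\cap H)$. The blowup of the latter is a crepant resolution near the origin, hence everywhere by homogeneity. If the original bounds are a multiple of $a$, the new ones are the same multiple of $a\circ\iota$.
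\end{proof}

The proof of (2) also shows the following. If a variety with quotient singularities is \'etale locally isomorphic at some point to $X_H\times\bA^l$ at the origin, and has a projective crepant resolution, then $X_H$ has one.

\subsection{Cox rings}\label{subsec:cox}

Let a diagonalizable group act on an affine variety $Z$. The \emph{weight cone} $C(z)$ of $z\in Z$ is the real cone spanned by the degrees of the homogeneous functions that do not vanish at $z$. The semistable locus of a weight $\theta$ is the open set
\[
Z^{\sst}(\theta)=\{z\mid\theta\in C(z)\}.
\]
There are finitely many weight cones, faces of weight cones are weight cones, and $C(z')\supset C(z)$ for all $z'$ near $z$. We refer to \cite{ADHL} for these facts and for the basic properties of Cox rings.

Suppose that $G$ has a resolving vector $a$, with resolution $Y_H$. The exceptional divisors of $Y:=Y_H/(G/H)\to X$ are given by $\cE$ and form a basis of the class group of $Y$. So the Cox ring of $Y$ is
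\[
R=R(G)=\bigoplus_{b\in\bZ^{\cE}}\fa(b),\qquad
\fa(b):=\{f\in\bC[X]\mid \nu(f)\ge b_\nu\text{ for all }\nu\in\cE\}.
\]
It is finitely generated by \cite{BCHM}, since $Y$ with half the strict transform of the discriminant is a klt pair crepant over $X$. It is also factorial. Put $Z:=\Spec R$, with its action of $T:=\bG_m^{\cE}$. Then $Y$ is the geometric quotient of $Z^{\sst}(a)$ by $T$. The stabilizers are finite, and trivial over the smooth locus of $Y$.

Let $(e_\nu)$ be the standard basis of $\bZ^{\cE}$. We write $t_\nu\in R$ for the function $1$ placed in degree $-e_\nu$, and $\delta_\alpha\in R$ for $\Delta_\alpha$ placed in degree $d_\alpha:=(\nu(\Delta_\alpha))_\nu$. These are pairwise non-associated primes, defining the exceptional divisors and the components of the strict transform of the discriminant. With $k:=(k_\nu)_\nu$, equation \eqref{eq:crepant} reads $\sum_\alpha d_\alpha=2k$.

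\begin{lemma}\label{lem:form}
The smooth locus of $Z$ carries a nowhere vanishing top form which is homogeneous of degree $k$.
\end{lemma}

\begin{proof}
The open set $\prod t_\nu\ne0$ is $X\times T$. Let $\Omega$ be a volume form on $X$. The invariant form $\Omega\wedge\bigwedge_\nu dt_\nu/t_\nu$ vanishes to order $k_\nu$ along $t_\nu=0$, because $Z^{\sst}(a)\to Y$ is a $T$-torsor at the generic point of this divisor. Divide it by $t^k:=\prod t_\nu^{k_\nu}$.
\end{proof}

Next we take square roots. Put
\[
\Zt=\Zt(G):=\Spec R[u_\alpha\mid\alpha\in\cR]/(u_\alpha^2-\delta_\alpha).
\]
This is a normal variety. Its coordinate ring is graded by the group generated by $\bZ^{\cE}$ and symbols $\deg u_\alpha$, subject to $2\deg u_\alpha=d_\alpha$. Let $\Gamma_G$ be the corresponding diagonalizable group. It is an extension of $T$ by the group of sign changes of the $u_\alpha$. The character $\varepsilon:=\sum_\alpha\deg u_\alpha-k$ has order two, and we put $\Gamma_H:=\ker\varepsilon$.

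\begin{lemma}\label{lem:smooth}
The variety $\Zt^{\sst}(a)$ is smooth, and
\[
[\Zt^{\sst}(a)/\Gamma_H]\cong Y_H,\qquad[\Zt^{\sst}(a)/\Gamma_G]\cong[Y_H/(G/H)].
\]
If $\cR=\{\alpha\}$, then $Z^{\sst}(a)$ is smooth and $d\delta_\alpha\ne0$ at each of its points where $\delta_\alpha=0$.
\end{lemma}

\begin{proof}
The quotient $\Zt^{\sst}(a)/\Gamma_H$ is a normal double cover of $Y$. The function $t^k\prod u_\alpha$ has degree $\varepsilon$ and square $\Delta$, so this cover is $Y_H$.

Outside a subset of codimension two, a stabilizer in $\Gamma_G$ is trivial or is generated by the sign change of a single $u_\alpha$. Such a sign change is not in $\Gamma_H$. Thus $\Gamma_H$ acts with finite stabilizers, and freely in codimension one. Since $\Zt$ is normal and $Y_H$ is smooth, purity of the branch locus, applied to \'etale slices, shows that $\Gamma_H$ acts freely. This proves the first assertion.

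If $\cR=\{\alpha\}$, then $Z^{\sst}(a)$ is the quotient of the smooth variety $\Zt^{\sst}(a)$ by an involution whose fixed scheme is the divisor $u_\alpha=0$. So $u_\alpha$ is a local coordinate along this divisor, the quotient is smooth, and $\delta_\alpha=u_\alpha^2$ is a local coordinate on it.
\end{proof}

\subsection{Factorization categories}\label{subsec:mf}

Let $\Gamma$ be a diagonalizable group and let $\Gamma\times\bG_m$ act on a smooth quasiprojective variety $U$. Let $F$ be a $\Gamma$-invariant function of weight one for $\bG_m$. We denote by $\MF(U)$ the idempotent completion of the absolute derived category of $(\Gamma\times\bG_m)$-equivariant coherent factorizations of $F$; see \cite{BFK}. We use the following two results. Both equivalences are linear over the invariant functions.

\begin{theorem}[\cite{Is,Sh}, {\cite[Proposition 4.8]{Hi}}]\label{thm:knorrer}
Let $B$ be a smooth quasiprojective $\Gamma$-variety, and let $f_1,\dots,f_c$ be homogeneous functions cutting out a subscheme $S$ of codimension $c$. Put $U=B\times\bA^c$ and $F=\sum p_jf_j$, where $\deg p_j=-\deg f_j$ and $\bG_m$ scales the $p_j$. Then $\MF(U)\cong D([S/\Gamma])$.
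\end{theorem}

\begin{theorem}[{\cite[Theorem 3.5.2]{BFK}}]\label{thm:window}
Assume that $U$ has a good quotient by $\Gamma$. Let $\lambda$ be a one-parameter subgroup of $\Gamma$ such that $\Gamma$ preserves each component of $U^\lambda$, and such that the weights of $\lambda$ on $T_xU$ add up to zero for all $x\in U^\lambda$. Let $S^\pm$ be the set of $x$ for which $\lim_{\tau\to0}\lambda(\tau)^{\pm1}x$ exists in $U$. Then $\MF(U\setminus S^+)\cong\MF(U\setminus S^-)$.
\end{theorem}

The cited theorem treats one component of $U^\lambda$. The strata of different components are closed and lie over disjoint closed subsets of the good quotient, so it can be applied to one component at a time.

We also need a form of the locality of factorization categories, which goes back to Orlov \cite{Or}.

\begin{lemma}\label{lem:excision}
Let $K\subset U$ be the critical locus of $F$.
\begin{enumerate}
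\item An invariant function vanishing on $K$ acts nilpotently on every object of $\MF(U)$.
\item Let $U_1\subset U$ be an invariant open set such that $K\cap U_1$ is closed in $U$, and put $U_2:=U\setminus(K\cap U_1)$. Then restriction gives
\[
\MF(U)\cong\MF(U_1)\times\MF(U_2).
\]
In particular $\MF(U)\cong\MF(U_1)$ if $K\subset U_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every coherent factorization is isomorphic to a locally free one. Morphisms between locally free factorizations are computed by the invariant hypercohomology of the Hom complex, whose cohomology sheaves are coherent and supported on $K$. This gives (1).

In (2) we have $U=U_1\cup U_2$ and $U_1\cap U_2\cap K=\emptyset$. By the Mayer--Vietoris sequence, restriction is fully faithful. Every coherent factorization on $U_1$ or $U_2$ extends to $U$. So every object of the product is a direct summand of an object in the image, and $\MF(U)$ is idempotent complete.
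\end{proof}

\section{Real reflection groups of rank at most three}\label{sec:small}

Every group of rank at most three has a resolving vector, because the $H$-Hilbert scheme is an equivariant projective crepant resolution \cite{BKR}.

\begin{example}\label{ex:dihedral}
In rank one, $\cE$ is empty and $Z=X=\bA^1$.

Let $G$ be dihedral of order $2m$, $m\ge3$, and put $l:=\lfloor m/2\rfloor$. The valuations \eqref{eq:monomial} are toric, so $R$ is the polynomial ring $\bC[x',y',t_1,\dots,t_l]$, where $x=x'\prod t_j$ and $y=y'\prod t_j^j$. In particular $Z$ is smooth. For even $m$ there are two classes of reflections, with
\[
\delta_\pm=y'\pm x'^{\,l}\prod_jt_j^{\,l-j},
\]
and $R$ is flat over $\bC[\delta_+,\delta_-]$. For $m=3$ we have $\deg x'=\deg y'=1$, $\deg t=-1$ and $\delta=y'^2-x'^3t$.
\end{example}

\begin{example}\label{ex:tetra}
Let $G=\fS_4$. Then $X$ is the space of polynomials $\xi^4+c_2\xi^2+c_3\xi+c_4$. We have $\cE=\{\nu_2,\nu_3\}$, where $\nu_2$ and $\nu_3$ are the orders of vanishing along the curves of polynomials with two double roots and with a triple root. There is one class of reflections, and $\delta$ has degree $(2,2)$. The second curve has the prime ideal $(I,J)$, where
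\[
I=c_2^2+12c_4,\qquad J=2c_2^3-72c_2c_4+27c_3^2 .
\]
It is a complete intersection, so its symbolic powers are its ordinary powers. Writing $t_j$ for $t_{\nu_j}$, we obtain
\[
R[t_2^{-1}]=\bC[c_2,c_3,c_4,I',J',t_2^{\pm1},t_3]/(I-t_3I',\ J-t_3J').
\]
Let $z$ be the point where $I'=t_2=1$ and all other coordinates vanish. The second equation has zero differential at $z$, so $Z$ is singular at $z$. Since $I'\in R$ has degree $(0,1)$, we have $(0,1)\in C(z)$.
\end{example}

The next statement is a standard consequence of the theory of threefold flops. Compare \cite[\S2.2]{IN}.

\begin{proposition}\label{prop:small}
Suppose that $G$ has rank at most three, and let $Y_H$ be a $(G/H)$-equivariant projective crepant resolution of $X_H$. Then there is an equivalence $D(Y_H)\cong D^H(V)$ given by a $G$-equivariant kernel supported on $Y_H\times_{X_H}V$.
\end{proposition}

\begin{proof}
For the $H$-Hilbert scheme, the universal family is such a kernel \cite{KV,BKR}. In rank at most two there is no other crepant resolution.

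In rank three, run the $(G/H)$-equivariant minimal model program over $X_H$, starting from the $H$-Hilbert scheme, for the strict transform of an invariant ample divisor on $Y_H$. This is a sequence of equivariant flops ending at $Y_H$, and all the threefolds in it are smooth \cite{Ko}. Each flop induces an equivalence whose kernel is the structure sheaf of the fiber product \cite{Br,Ch}. These kernels are equivariant, and we compose them.
\end{proof}

\section{Real reflection groups of arbitrary rank}\label{sec:main}

\subsection{Classification}\label{subsec:classify}

The irreducible real reflection groups fall into three families:
\begin{enumerate}
\item $A_1$, the dihedral groups, $A_3$ and $H_3$;
\item $A_n$ $(n\ge5)$, $B_n$ and $D_n$ $(n\ge6)$, $E_6$, $E_7$ and $E_8$;
\item the eight groups in \eqref{eq:list}.
\end{enumerate}
The groups $A_3$ and $H_3$ have one class of reflections, so products of groups in (1) satisfy the hypothesis of Theorem \ref{thm:product}. Every group in (2) has a parabolic subgroup of type $A_5$.

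\subsection{The Cox ring of a reducible group}\label{subsec:coxproduct}

In this subsection and the next, $G$ is as in Theorem \ref{thm:product} and $Y_H$ is a projective crepant resolution of $X_H$. It is equivariant by Lemma \ref{lem:restrict}.

We write $\cR_i,\cE_i,R_i,Z_i$ for the objects attached to $G_i$. Thus $\cR=\bigsqcup\cR_i$. Let $Q$ be the set of unordered pairs $\alpha\beta$ of elements of $\cR$ from different factors. Then
\[
\cE=\cE_1\sqcup\dots\sqcup\cE_r\sqcup Q,
\]
where $\alpha\beta$ stands for the order of vanishing along $\Delta_\alpha=\Delta_\beta=0$. Fix a resolving vector for $Y_H$ and write it as $(a,b)$, with $a=(a_1,\dots,a_r)$, $a_i\in\bQ^{\cE_i}$ and $b\in\bQ^Q$. By Lemma \ref{lem:restrict}, $a_i$ is resolving for $G_i$. Let $Y_i$ be the corresponding resolution of $V_i/H_i$.

From now on, for $\alpha\in\cR_i$, the symbols $\delta_\alpha\in R_i$ and $d_\alpha\in\bZ^{\cE_i}$ refer to the factor $G_i$. We write $w_q$ instead of $t_q$ for $q\in Q$.

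\begin{proposition}\label{prop:cox}
The variety $\Zt(G)$ is the subscheme, of codimension $|\cR|$, of
\[
B:=Z_1\times\dots\times Z_r\times\bA^{\cR}\times\bA^{Q}\ \ni(z,u,w)
\]
defined by the functions
\[
f_\alpha:=\delta_\alpha(z)-u_\alpha^2\prod_{q\ni\alpha}w_q\qquad(\alpha\in\cR).
\]
The degrees are $\deg w_q=-e_q$ and $\deg u_\alpha^2=d_\alpha+\sum_{q\ni\alpha}e_q$.
\end{proposition}

\begin{proof}
Put $R_0:=\bigotimes_iR_i$ and
\[
A:=R_0[v_\alpha,w_q]\big/\big(\delta_\alpha-v_\alpha\textstyle\prod_{q\ni\alpha}w_q\big).
\]
There is a graded homomorphism $A\to R(G)$ sending $v_\alpha$ to $\Delta_\alpha$ placed in degree $d_\alpha+\sum_{q\ni\alpha}e_q$. It suffices to show that it is an isomorphism. After inverting all $w_q$, both sides become $R_0[w^{\pm1}]$.

The ring $R_i$ is flat over $\bC[\delta_\alpha\mid\alpha\in\cR_i]$. This is clear if $\cR_i$ has one element, and follows from Example \ref{ex:dihedral} otherwise. Hence $A$ is flat over $\bC[v,w]$, and so embeds in $R_0[w^{\pm1}]$.

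Let $q=\alpha\beta$. By flatness, $A/(w_q)$ embeds in its localization at the other variables $w_{q'}$, which is
\[
\big(R_0/(\delta_\alpha,\delta_\beta)\big)[v_\alpha,v_\beta,w_{q'}^{\pm1}\mid q'\ne q].
\]
This is a domain, since $\delta_\alpha$ and $\delta_\beta$ are primes in different tensor factors. Thus the $w_q$ are pairwise non-associated primes of $A$. So $A$ consists of the elements of $R_0[w^{\pm1}]$ having nonnegative order along every $w_q$.

At the generic point of $w_q=0$, all $t_\nu$ with $\nu\in\bigsqcup\cE_i$ and all other $w_{q'}$ are invertible. Inverting them turns $A$ into a Laurent polynomial ring over the extended Rees algebra of $(\Delta_\alpha,\Delta_\beta)\subset\bC[X]$. Hence the order along $w_q$ restricts on $\bC[X]$ to the valuation $q$. Comparing graded pieces gives $A=R(G)$.
\end{proof}

Consider the Landau--Ginzburg model
\[
M:=B\times\bA^{\cR}\ni(z,u,w,p),\qquad F:=\sum_\alpha p_\alpha f_\alpha,\qquad\deg p_\alpha:=-d_\alpha .
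\]
The group $\Gamma_G$ acts on $M$ and preserves $F$, and $\bG_m$ scales $p$. The weight cone of a point of a product is the sum of the weight cones of its components. So $(z,u,w,p)$ is semistable for a weight $(a,b')$ if and only if there are real numbers $m_\alpha,\pi_\alpha\ge0$ such that
\begin{equation}\label{eq:ss}
\begin{gathered}
m_\alpha=0\ \text{ if }u_\alpha=0,\qquad\pi_\alpha=0\ \text{ if }p_\alpha=0,\\
a_i-\sum_{\alpha\in\cR_i}(m_\alpha-\pi_\alpha)d_\alpha\in C(z_i)\quad\text{for all }i,\\
m_\alpha+m_\beta\ge b'_{\alpha\beta}\quad\text{for all }\alpha\beta\in Q,\text{ with equality if }w_{\alpha\beta}=0 .
\end{gathered}
\end{equation}
Semistability on $B$ and on $\Zt=\Zt(G)$ is the case $p=0$.

We now define open sets $U_i\subset Z_i$. If $G_i$ has rank at most two, put $U_i:=Z_i$. Otherwise $\cR_i=\{\alpha\}$, and we put
\[
n_i:=\max_{\alpha\beta\in Q}b_{\alpha\beta}>0,\qquad
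L(z_i):=\{\mu\in\bR\mid a_i-\mu d_\alpha\in C(z_i)\},
\]
\[
U_i:=\{z_i\in Z_i\mid L(z_i)\cap[0,n_i]\ne\emptyset\},
\]
where the maximum is taken over $\beta$. Note that $L(z_i)$ is an interval.

\begin{lemma}\label{lem:U}
Each $U_i$ is smooth.
\end{lemma}

\begin{proof}
In rank at most two this is Example \ref{ex:dihedral}. Otherwise let $z_i\in U_i$ and $\mu\in L(z_i)\cap[0,n_i]$. If $\delta_\alpha(z_i)\ne0$, then $d_\alpha\in C(z_i)$. Hence $a_i\in C(z_i)$, and Lemma \ref{lem:smooth} for $G_i$ applies.

Suppose $\delta_\alpha(z_i)=0$. We extend $z_i$ to a point of $\Zt^{\sst}(a,b)$. Choose $\beta\in\cR_j$, $j\ne i$, with $b_{\alpha\beta}=n_i$. Let $z_j$ lie over a general point of the divisor $\Delta_\beta=0$ in $V_j/G_j$. For $l\ne i,j$, let $z_l$ lie over a general point of $V_l/G_l$. These points of $V_j/G_j$ and $V_l/G_l$ avoid the centers of all the valuations. So $C(z_j)$ and $C(z_l)$ are the whole weight spaces, and $\delta_\gamma(z)\neq0$ for $\gamma\ne\alpha,\beta$. Put
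\[
w_{\alpha\beta}=0,\quad w_q=1\ \ (q\ne\alpha\beta),\quad u_\alpha=u_\beta=1,\quad u_\gamma=\sqrt{\delta_\gamma(z)}\ \ (\gamma\ne\alpha,\beta).
\]
This is a point of $\Zt$. It satisfies \eqref{eq:ss} for $(a,b)$ with $m_\alpha=\mu$, $m_\beta=n_i-\mu$ and all other $m_\gamma$ large.

By Lemma \ref{lem:smooth} for $G$, the variety $\Zt$ is smooth at this point. It has codimension $|\cR|$ in $B$ and is cut out by $|\cR|$ equations. So the tangent space of $B$ there has dimension at most $\dim B$. Therefore $B$ is smooth there, and $Z_i$ is smooth at $z_i$.
\end{proof}

\subsection{The case of reducible groups}\label{subsec:product}

We prove Theorem \ref{thm:product}. Let $\Gamma$ be either $\Gamma_H$ or $\Gamma_G$; the two groups have the same semistable loci. For $s\ge0$ put
\[
\theta_s:=\big(a,\ b-s(1,\dots,1)\big),\qquad
U(s):=\{(z,u,w,p)\in M^{\sst}(\theta_s)\mid z_i\in U_i\text{ for all }i\}.
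\]
By Lemma \ref{lem:U}, $U(s)$ is a smooth open subset of $M^{\sst}(\theta_s)$. Let $K(s)\subset U(s)$ be the critical locus of $F$. On $K(s)$ the derivatives in $p_\alpha$ and $u_\alpha$ give $f_\alpha=0$ and $p_\alpha u_\alpha\prod_{q\ni\alpha}w_q=0$. Hence
\begin{equation}\label{eq:critical}
p_\alpha\delta_\alpha=0\quad\text{on }K(s).
\end{equation}

The following lemma allows us to ignore the singularities of $M$.

\begin{lemma}\label{lem:closed}
For every $s\ge0$, the set $K(s)$ is closed in $M^{\sst}(\theta_s)$ and contains $\Zt^{\sst}(\theta_s)\times\{0\}$.
\end{lemma}

\begin{proof}
Let $x=(z,u,w,p)\in M^{\sst}(\theta_s)$ be a point at which all $f_\gamma$ vanish, and choose $m,\pi$ as in \eqref{eq:ss}. Fix a factor $G_i$ of rank at least three, with $\cR_i=\{\alpha\}$. Then $m_\alpha-\pi_\alpha\in L(z_i)$.

We claim that $L(z_i)$ contains a number $\le n_i$. If $\delta_\alpha(z_i)\ne0$, then $L(z_i)$ is unbounded below. If $\delta_\alpha(z_i)=0$, then $u_\alpha=0$ or some $w_{\alpha\beta}=0$. In both cases \eqref{eq:ss} gives $m_\alpha\le n_i$, which proves the claim.

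Consequently $z_i\in U_i$ unless $L(z_i)\subset(-\infty,0)$. The latter forces $\pi_\alpha>0$, and so $p_\alpha\ne0$. Taking $p=0$ gives the second assertion of the lemma.

Now let $x$ lie in the closure of $K(s)$, and suppose $L(z_i)\subset(-\infty,0)$. Choose $x'=(z',u',w',p')\in K(s)$ so near to $x$ that $p'_\alpha\ne0$ and $C(z_i')\supset C(z_i)$. The interval $L(z_i')$ contains a negative number. It also meets $[0,n_i]$, because $z_i'\in U_i$. So it contains $0$, which means $z_i'\in Z_i^{\sst}(a_i)$. By \eqref{eq:critical} we have $\delta_\alpha(z_i')=0$. The derivative of $F$ along $Z_i$ is $p_\alpha\,d\delta_\alpha$, so $d\delta_\alpha$ also vanishes at $z_i'$. This contradicts Lemma \ref{lem:smooth} for $G_i$. Hence $x\in U(s)$, and therefore $x\in K(s)$.
\end{proof}

Consider the proper linear subspaces spanned by weight cones of $M$, together with their intersections. They are finite in number. Since $(a,b)$ may be moved in an open cone without changing $Y_H$, we may assume that $\theta_0$ lies on none of them and that the line $\{\theta_s\}$ meets none of codimension at least two. Choose $s_1>\max_qb_q$ such that $\theta_{s_1}$ lies on none of them.

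\begin{proposition}\label{prop:cross}
There is a $\bC[X]$-linear equivalence $\MF(U(0))\cong\MF(U(s_1))$.
\end{proposition}

\begin{proof}
The locus $M^{\sst}(\theta_s)$ changes at only finitely many values $s\in(0,s_1)$. Fix such a value, and let $s_-<s<s_+$ be close to it. Then $\theta_s$ lies on exactly one of the above subspaces. This is a hyperplane $\lambda^\perp$, for a one-parameter subgroup $\lambda$ of $\Gamma$.

Both loci $M^{\sst}(\theta_{s_\pm})$ are contained in $M^{\sst}(\theta_s)$. A point $x\in M^{\sst}(\theta_s)$ is unstable for $\theta_{s_\pm}$ exactly when $C(x)$ lies in the closed half-space bounded by $\lambda^\perp$ that does not contain $\theta_{s_\pm}$. This says that $x$ has a limit under the corresponding one of $\lambda^{\pm1}$. The limit has weight cone $C(x)\cap\lambda^\perp$, so it is again $\theta_s$-semistable. Thus the two unstable loci are the attracting and repelling sets of $\lambda$ in $M^{\sst}(\theta_s)$.

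Let $\varphi$ be the good quotient map of $M^{\sst}(\theta_s)$ by $\Gamma$. By Lemma \ref{lem:closed}, the sets $K(s)$ and $\Sigma:=M^{\sst}(\theta_s)\setminus U(s)$ are closed, invariant and disjoint. So their images under $\varphi$ are closed and disjoint. Put
\[
U':=M^{\sst}(\theta_s)\setminus\varphi^{-1}(\varphi(\Sigma)),\qquad U'_\pm:=U'\cap M^{\sst}(\theta_{s_\pm}).
\]
Then $U'$ is a saturated open set, invariant under $\Gamma\times\bG_m$, and $K(s)\subset U'\subset U(s)$.

We check the remaining hypotheses of Theorem \ref{thm:window} for $U'$. The group $\Gamma$ acts on $M$ through a connected torus, namely the product of the tori of the $Z_i$ and the diagonal tori of the affine spaces. So it preserves each component of the fixed locus of $\lambda$. By Lemma \ref{lem:form}, $U'$ has a nowhere vanishing top form whose degree in $\bQ^{\cE}$ is
\[
\frac12\sum_\alpha d_\alpha+\frac12\sum_\alpha\Big(d_\alpha+\sum_{q\ni\alpha}e_q\Big)-\sum_qe_q-\sum_\alpha d_\alpha=0 .
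\]
The four terms come from $z$, $u$, $w$ and $p$. Hence the tangent weights add up to zero at each fixed point, and Theorem \ref{thm:window} gives $\MF(U'_-)\cong\MF(U'_+)$.

Finally $K(s_\pm)\subset U'_\pm\subset U(s_\pm)$, so $\MF(U'_\pm)\cong\MF(U(s_\pm))$ by Lemma \ref{lem:excision}. We compose these equivalences over all walls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Put $\mathcal Y_s:=[\Zt^{\sst}(\theta_s)/\Gamma]$. By Lemma \ref{lem:smooth}, $\mathcal Y_0$ is $Y_H$ for $\Gamma=\Gamma_H$, and is $[Y_H/(G/H)]$ for $\Gamma=\Gamma_G$.

For $s=s_1$, all $Q$-coordinates of $\theta_s$ are negative. So \eqref{eq:ss} forces every $w_q$ to be nonzero. On $\Zt$ we then have $d_\alpha\in C(z_i)$ whenever $u_\alpha\ne0$ and $\alpha\in\cR_i$, and \eqref{eq:ss} reduces to $a_i\in C(z_i)$ for all $i$. We use the group to normalize all $w_q$ to $1$. What remains of $\Zt^{\sst}(\theta_{s_1})$ is $\prod_i\Zt(G_i)^{\sst}(a_i)$. What remains of $\Gamma_G$ is $\prod_i\Gamma_{G_i}$, on which $\varepsilon$ is the product of the characters $\varepsilon$ of the factors. By Lemma \ref{lem:smooth},
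\[
\mathcal Y_{s_1}\cong\Big[\prod_iY_i\Big/(H/N)\Big]\ \text{ for }\Gamma=\Gamma_H,\qquad
\mathcal Y_{s_1}\cong\Big[\prod_iY_i\Big/(G/N)\Big]\ \text{ for }\Gamma=\Gamma_G .
\]
It remains to prove $D(\mathcal Y_0)\cong D(\mathcal Y_{s_1})$.

Let $s\in\{0,s_1\}$. Let $B(s)\subset B^{\sst}(\theta_s)$ be the smooth open set where $z_i\in U_i$ for all $i$. It contains $\Zt^{\sst}(\theta_s)$ by Lemma \ref{lem:closed}. Put $U^\circ:=B(s)\times\bA^{\cR}\subset U(s)$. Theorem \ref{thm:knorrer} gives $\MF(U^\circ)\cong D(\mathcal Y_s)$.

Since $\Zt^{\sst}(\theta_s)$ is smooth, the differentials $df_\alpha$ are linearly independent along it. Hence
\[
K(s)\cap U^\circ=\Zt^{\sst}(\theta_s)\times\{0\}=K(s)\cap\{p=0\},
\]
which is closed in $U(s)$. On the rest of $K(s)$ some $p_\alpha$ is nonzero, so $\Delta$ vanishes there by \eqref{eq:critical}. Lemma \ref{lem:excision} gives
\[
\MF(U(s))\cong D(\mathcal Y_s)\times\cC_s,
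\]
where $\Delta$ acts nilpotently on every object of $\cC_s$.

Proposition \ref{prop:cross} therefore yields a $\bC[X]$-linear equivalence
\[
\Phi\colon D(\mathcal Y_0)\times\cC_0\longrightarrow D(\mathcal Y_{s_1})\times\cC_{s_1}.
\]
Both $\mathcal Y_0$ and $\mathcal Y_{s_1}$ are quotients of a variety by a faithful action of a finite group. So their derived categories have no nontrivial orthogonal decomposition \cite[Lemma 4.2]{BKR}, and $\Phi$ maps $D(\mathcal Y_0)$ into one of the two factors. That factor is $D(\mathcal Y_{s_1})$, because $\Delta$ is not nilpotent on the structure sheaf. The same argument applies to $\Phi^{-1}$. Hence $\Phi$ restricts to an equivalence $D(\mathcal Y_0)\cong D(\mathcal Y_{s_1})$.
\end{proof}

\subsection{The case of the symmetric group $\fS_6$}\label{subsec:S6}

\begin{proof}[Proof of Theorem \ref{thm:none}]
By \S\ref{subsec:classify}, Lemma \ref{lem:restrict}(2) and the remark following it, it is enough to treat $G=\fS_6$ in its reflection representation. Here $\cE=\{\nu_2,\nu_3\}$, corresponding to the parabolic subgroups $\fS_2\times\fS_2$ and $\fS_3$.

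Suppose that a projective crepant resolution exists. It is equivariant by Lemma \ref{lem:restrict}(1), so there is a resolving vector $(h_2,h_3)$. Resolving vectors form an open set, so we may assume $h_2\ne h_3$.

\emph{Suppose $h_2>h_3$.} Consider $P=\fS_3\times\fS_3$. By Lemma \ref{lem:restrict}(2), the vector with $a_1=a_2=h_3$ and $b=h_2$ is resolving for $P$. By Proposition \ref{prop:cox} and Example \ref{ex:dihedral}, $\Zt(P)$ is the complete intersection
\[
y_1^2-x_1^3t_1=u_1^2w,\qquad y_2^2-x_2^3t_2=u_2^2w
\]
in $\bA^9$, where the subscripts now number the two factors. Take the point with $x_i=y_i=w=0$ and $t_i=u_i=1$. Here $C(z_i)=\bR_{\le0}$ and $\delta_i$ has degree $2$. So \eqref{eq:ss} holds with $m_1=m_2=h_2/2$, since $h_3-h_2<0$. Both equations have differential $-dw$ at this point, so it is singular. This contradicts Lemma \ref{lem:smooth}.

\emph{Suppose $h_3>h_2$.} Consider $P=\fS_4\times\fS_2$. The subgroups $\langle(12),(34)\rangle$ and $\langle(12),(56)\rangle$ are conjugate in $\fS_6$. So the vector with $a_1=(h_2,h_3)$ and $b=h_2$ is resolving for $P$, and $n_1=h_2$. Let $z\in Z_1$ be the singular point of Example \ref{ex:tetra}. For $\mu=h_2/2\in[0,n_1]$ we have
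\[
a_1-\mu\,(2,2)=(0,\ h_3-h_2)\in C(z).
\]
Thus $z\in U_1$, which contradicts Lemma \ref{lem:U}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

(1) If $X_H$ has a projective crepant resolution, then by Theorem \ref{thm:none} all irreducible factors of $G$ belong to family (1) of \S\ref{subsec:classify}.

Conversely, suppose that all factors have rank at most three. By \cite[Theorem 1.1 and \S3]{IN}, each $V_i/G_i$ has a smooth projective birational model on which the strict transform of the discriminant is smooth, and which is crepant for the coefficient $\frac12$. On the product of these models the strict transform has simple normal crossings. Blowing up the intersection of two of its components is crepant, preserves simple normal crossings, and separates the two components. After finitely many such blowups the strict transform is smooth. By crepancy, $\Delta$ has even order along every exceptional divisor. So the normalization in $\bC(X_H)$ is a double cover branched exactly along the strict transform, and is a projective crepant resolution of $X_H$.

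(2), (3) By (1) we may assume that all factors belong to family (1). If $G$ is irreducible, then (2) is contained in \cite{KV,BKR,Br}. If $G$ is reducible, Theorem \ref{thm:product} applies. In all remaining cases, including (3) for $r=1$, it is therefore enough to prove
\[
D^{G'/N}(Y_1\times\dots\times Y_r)\cong D^{G'}(V)\qquad\text{for }G'=H\text{ and }G'=G.
\]
The exterior product of the kernels in Proposition \ref{prop:small} is a $G$-equivariant kernel inducing $D(\prod Y_i)\cong D^N(V)$. It defines a functor between the displayed categories, and so does its adjoint kernel. Whether the unit and counit are isomorphisms can be checked after forgetting the action of $G'/N$, as in \cite[Theorem 4.1]{IU}. Hence this functor is an equivalence. \qed

\end{document}
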